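# A short proof of the classification of triangle-free graphs with $e=6n-13\alpha$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radziszowski and Kreher proved that $t=e-6n+13\alpha$ is non-negative for triangle-free graphs. Backelin determined the graphs with $t=0$, and those with $t=1$ and minimum degree at most 2. We give a short proof of the inequality and both classifications together. It uses no earlier theorem and no catalogue of small graphs. The case of 4-regular graphs of girth at least five, which previously took nine pages, is settled by a one-page induction.

## 1. Introduction

All graphs are finite, simple and triangle-free. For a graph $G$ with $n$ vertices, $e$ edges and independence number $\alpha$, put
$$t(G)=e-6n+13\alpha .$$
The graphs named below are defined in Section 3.

**Theorem 1.** *Every triangle-free graph $G$ has $t(G)\ge 0$. Moreover:*

*(a) $t(G)=0$ if and only if every component of $G$ is a bicycle or a copy of $W$.*

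*(b) $t(G)=1$ and $\delta(G)\le 2$ if and only if one component of $G$ is a chain or a loop-chain, and every other component is a bicycle or a copy of $W$.*

**Previous work.** The inequality is due to Radziszowski and Kreher [7]. It contains Jones's bound $\alpha\ge 4n/13$ for maximum degree four [5]. Parts (a) and (b) are the main theorem of Backelin [1], whose proof is the only one I know.

That proof takes several results from [7]: the inequality itself, the case $\alpha\le 6$ of (a), the exclusion of cubic graphs, and structural lemmas on chains and bicycles. Its hardest case is that of 4-regular graphs of girth at least five. There it explains how to modify a nine-page analysis of second neighbourhoods, 5-cycles and 6-cycles from [7]. Krüger [6] later proved a stronger bound for those graphs, by a proof that again adapts this analysis.

**What is new.** The contribution is a simpler proof, with three main changes.

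1. The analysis of graphs of girth at least five is replaced by Lemma 2, a lower bound on $t$ in terms of the minimum and maximum degree. It follows by direct induction and handles cubic and 4-regular graphs together.
2. Small sets meeting all maximum independent sets are controlled by one counting argument, Lemma 3(a), which does not use the structure of chains or loop-chains.
3. Minimum degree three is treated by local arguments valid for every $\alpha$, so no base cases have to be imported.

The inequality $t\ge0$ comes out of the same induction.

**Ideas taken from earlier work.** The count (1) below goes back to Graver and Yackel [3]. From [1] I take the stitch construction and the plan of proving (a) and (b) together by deleting the closed neighbourhood of a vertex of minimum degree. The reduction to chains in Lemma 3(b), the argument of Section 6.3, and the outline of the 4-cycle case in Section 6.4 are also from [1]. Carrying a few exceptional graphs built from pentagons through an induction is familiar from [2] and [4]. Everything used is proved here.

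## 2. Three observations

The function $t$ is additive over components, and is $0$ on the empty graph. For cycles, $t(C_\ell)=13\lfloor \ell/2\rfloor-5\ell$. This is $1$ for $\ell=5$ and at least $4$ for every other $\ell\ge4$.

Write $G_v=G-N[v]$, and let $\sigma(v)$ be the sum of the degrees of the neighbours of $v$. Deleting $N[v]$ removes $d(v)+1$ vertices and $\sigma(v)$ edges, and lowers $\alpha$ by at least one. Hence
$$t(G_v)\le t(G)+6d(v)-7-\sigma(v). \tag{1}$$
For $d=2,3,4,5$ the number $6d-7$ is $5,11,17,23$. If $\alpha$ drops by more than one, then (1) holds with at least 13 to spare. Exactly $\sigma(v)-d(v)$ edges join $N(v)$ to $G_v$. We say that their ends in $G_v$ *receive* them.

Next, let $F$ be an induced subgraph of $G$ with $\partial F$ edges leaving it. If some maximum independent set of $F$ has no neighbour outside $F$, then $\alpha(G)=\alpha(F)+\alpha(G-F)$, so
$$t(G)= t(F)+t(G-F)+\partial F. \tag{2}$$

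Finally, a *pivot* is a vertex of minimum degree for which $\sigma$ is as large as possible.

**(P)** *Let $v$ be a pivot of a connected graph $G$ with $\delta\in\{2,3\}$. If $\sigma(v)=\delta^2$, then $G$ is regular. If $\sigma(v)=\delta^2+1$, then $\delta(G_v)\le2$.*

In the first case, every vertex of degree $\delta$ has only neighbours of degree $\delta$. In the second, $v$ has a neighbour $p$ of degree $\delta$. Since $\sigma(p)\le\delta^2+1$, some neighbour $x\ne v$ of $p$ has degree at most 3 in $G$, and so at most 2 in $G_v$.

## 3. The extremal graphs

A set $M\subseteq V(H)$ is a *blocker* of $H$ if it meets every maximum independent set. (It is called a destabiliser in [1].) Every closed neighbourhood is a blocker.

Suppose a blocker $M$ is partitioned into independent sets $A$ and $B$. The *stitch on $M$* adds a new path $pvq$, joins $p$ to all of $A$, and joins $q$ to all of $B$. Its *apex* is $v$. An independent set containing both $p$ and $q$ avoids $M$, so a stitch raises $\alpha$ by exactly one. It therefore changes $t$ by $|M|-3$.

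The *stitch at a vertex $x$* is the case $A=\{x\}$, $B=N(x)$. In the resulting graph $N(x)-p=N(q)-v$, so $(x\,q)(p\,v)$ is an automorphism.

**Chains.** For $m\ge2$, the chain $Ch_m$ consists of the paths $a_1b_1a_2b_2\cdots a_mb_m$ and $c_1\cdots c_{m-1}$, together with the edges $c_ia_i$ and $c_ib_{i+1}$. It has $3m-1$ vertices and $5m-5$ edges. We have $Ch_2=C_5$, and the stitch at $b_m$ turns $Ch_m$ into $Ch_{m+1}$. Thus $\alpha(Ch_m)=m$ and $t(Ch_m)=1$.

For $m\ge3$ the vertices of degree 2 are $a_1,b_1,a_m,b_m$. They are permuted transitively by the automorphisms
$$(a_1\,b_1)(a_2\,c_1),\qquad (a_m\,b_m)(b_{m-1}\,c_{m-1}),$$
and the reflection $a_i\leftrightarrow b_{m+1-i}$, $c_i\leftrightarrow c_{m-i}$. So a stitch at any vertex of degree 2 of a chain gives a chain.

**Bicycles.** For $k\ge4$, the bicycle $BC_k$ consists of an *outer* cycle $a_0b_0a_1b_1\cdots a_{k-1}b_{k-1}$, an *inner* cycle $c_0\cdots c_{k-1}$, and the edges $c_ia_i$ and $c_ib_{i+1}$. Indices are taken modulo $k$. Thus
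$$N(a_i)=\{b_{i-1},b_i,c_i\},\quad N(b_i)=\{a_i,a_{i+1},c_{i-1}\},\quad N(c_i)=\{a_i,b_{i+1},c_{i-1},c_{i+1}\}.$$
The rotations and the reflection $a_i\leftrightarrow b_{-i}$, $c_i\leftrightarrow c_{-i-1}$ act transitively on the outer vertices. Call the following sets, and their images under these symmetries, *standard*:
$$\text{the star } N[a_0],\qquad \text{the path }\{b_{-1},a_0,b_0,a_1\},\qquad \text{the 4-cycle }\{a_0,b_0,c_{-1},c_0\}.$$

Deleting the star leaves $Ch_{k-1}$, with $c_{k-1}$ in the role of $b_{k-1}$. So an independent set containing an outer vertex has at most $k$ elements. It follows that $\alpha(BC_k)=k$ and $t(BC_k)=0$.

Deleting the 4-cycle also leaves $Ch_{k-1}$. Deleting the path leaves $Ch_{k-1}$ plus an edge, with $c_0,c_{k-1}$ in the roles of $a_1,b_{k-1}$. Hence all standard sets are blockers. Each is connected, so it has a unique bipartition.

**Loop-chains.** A loop-chain is obtained from a bicycle by a stitch on a standard set, followed by zero or more stitches, each at the previous apex. It has $t=1$ and $\delta=2$. A stitch at the apex raises the degrees of the apex and of both its neighbours. So the only vertices of degree 2 are the last apex $v$ and, if the last stitch was at a vertex, its neighbour $p$. This gives:

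**(L)** *A loop-chain has at most two vertices of degree 2. If there are two, $v$ and $p$, then they are adjacent, an automorphism exchanges them, and their other neighbours $q$ and $x$ satisfy $N(q)-v=N(x)-p$.*

In particular, a stitch at any vertex of degree 2 of a loop-chain gives a loop-chain.

**The graph $W$.** This is the 4-regular graph on $\mathbb Z_{13}$ in which two vertices are adjacent when they differ by $\pm1$ or $\pm5$. For $i$ modulo 4, put $w_i=5^i$, $x_i=2\cdot5^i$ and $y_i=7\cdot5^i$. The edges are then
$$0w_i,\quad w_ix_i,\quad w_iy_{i+1},\quad w_iy_{i+2},\quad x_ix_{i+1},\quad x_iy_i,\quad y_iy_{i+2}. \tag{3}$$
The $x_i$ and $y_i$ induce $Ch_3$, with $(x_0,\dots,x_3)=(c_1,b_2,a_2,c_2)$ and $(y_0,\dots,y_3)=(a_1,a_3,b_1,b_3)$. As $W$ is vertex-transitive, $\alpha(W)=4$ and $t(W)=0$.

These are the families of [1]. The values of $t$ just computed prove the "if" parts of Theorem 1.

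## 4. Graphs of girth at least five

Let $D$ consist of two disjoint pentagons joined by one edge. Call $C_5$, $K_2$ and $D$ *exceptional*. Their values of $t$ are $1$, $2$ and $3$.

**Lemma 2.** *Let $H$ be a connected, non-exceptional graph with no 3- or 4-cycles and with $\Delta\le4$. Then*
$$t(H)\ge\begin{cases}1&\text{if }\delta=4,\\ 2&\text{if }\delta=3,\\ 3&\text{if }\delta\le2,\\ 4&\text{if }\delta\le 2\text{ and }\Delta\le3.\end{cases}$$

*Proof.* Use induction on the number of vertices. Since $H$ is connected, every component $F$ of a proper induced subgraph has $\delta(F)<\Delta(H)$. The induction hypothesis therefore gives:

$(*)$ $t(F)\ge2$ unless $F=C_5$. If $\Delta(H)\le3$, then $t(F)\ge4$ unless $F$ is exceptional.

We first dispose of three cases in which $t(H)\ge4$.

- $H$ is a single vertex, where $t=7$, or a cycle.
- $H$ has a vertex $v$ of degree 1. As $H\ne K_2$, we have $\sigma(v)\ge2$ and $H_v$ is non-empty. So (1) gives $t(H)\ge t(H_v)+3\ge4$.
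- $H$ contains a pentagon $C$ with $1\le\partial C\le2$. Then two non-adjacent vertices of $C$ have no outside neighbour, and (2) gives $t(H)=1+t(H-C)+\partial C$. By $(*)$ this is at least 4 unless $H-C=C_5$ and $\partial C=1$, which would mean $H=D$.

So assume that $\delta\ge2$, that $H$ is not a cycle, and that at least three edges leave every pentagon. Let $v$ be a pivot and put $K=H_v$, which is non-empty. By the girth condition, each vertex of $K$ receives at most one edge, and each neighbour of $v$ sends at most one edge to any pentagon in $K$.

*Case $\delta=4$.* Here $\delta(K)\ge3$, so $t(K)\ge2$ by $(*)$. By (1), $t(H)\ge t(K)-1\ge1$.

*Case $\delta=3$.* Here $\delta(K)\ge2$, and a pentagon in $K$ has at most three vertices of degree 2 in $K$. So no component of $K$ is exceptional, and $t(K)\ge2$. If $\sigma(v)=10$, then $t(K)\ge3$ by (P) and induction. If $\sigma(v)=9$, then $H$ is cubic and $t(K)\ge4$ by $(*)$. In every case (1) gives
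$$t(H)\ge t(K)+\sigma(v)-11\ge2.$$

*Case $\delta=2$.* Here $\sigma(v)\ge5$ and
$$t(H)\ge t(K)+\sigma(v)-5.$$
No component of $K$ is a pentagon, since at most two edges would leave it. Also $K\ne K_2$, since otherwise $H=C_5$. If $K$ is disconnected, then $t(K)\ge4$ by $(*)$. If $K=D$, then each of its pentagons receives two edges, so $\sigma(v)=6$ and $t(H)\ge4$.

It remains to consider a connected, non-exceptional $K$. If $\Delta(H)\le3$, then $t(K)\ge4$ by $(*)$. Otherwise we need only $t(H)\ge3$. If $\sigma(v)\ge6$, this follows from $t(K)\ge2$. If $\sigma(v)=5$, then $t(K)\ge3$ by (P) and induction. ∎

## 5. The induction hypothesis and blockers

We prove Theorem 1 by induction on $n$. Call a graph *small* if it has fewer than $n$ vertices, and assume the theorem for small graphs. Every small graph $H$ then has the following properties.

**(I1)** *$t(H)\ge0$. If $t(H)=0$, then every vertex has degree 3 or 4 and lies on a 4-cycle.*

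**(I2)** *$t(H)\ge3-d(u)$ for every vertex $u$. If $t(H)\le2$ and $d(u)\le1$, then the component of $u$ is $K_2$.*

For $d(u)\ge2$, (I2) follows from (I1). For $d(u)=0$ and $d(u)=1$, inequality (1) gives $t(H)\ge7$ and $t(H)\ge1+\sigma(u)$, respectively.

**Lemma 3.** *Let $M$ be a blocker of a small graph $H$.*

*(a) If $t(H)\le1$ and $|M|\le3$, then $t(H)=1$ and $M$ induces a path on three vertices.*

*(b) If $H$ is connected, $t(H)=0$ and $|M|=4$, then $H$ is a bicycle and $M$ is standard.*

*Proof.* Let $\mu$ be the number of edges meeting $M$. Deleting $M$ lowers $\alpha$, so
$$t(H-M)+\mu\le t(H)+6|M|-13. \tag{4}$$

(a) By (I2), $\delta(H)\ge2$, so $\mu>0$. Now (4) forces $|M|=3$ and $t(H-M)+\mu\le6$. If $t(H)=0$, then $\mu\ge9-2=7$. Hence $t(H)=1$.

Suppose that some $y\in M$ has no neighbour in $M$, and put $d=d(y)$. The other two vertices of $M$ meet $\mu-d\le4$ edges, so one of them has degree 2. They also meet at least three edges, so
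$$t(H-M)\le3-d.$$
The vertex of degree 2 just found lies in $H_y$, so $t(H_y)\ge1$. By (1), $\sigma(y)\le6d-7<d(d+1)$. Thus $y$ has a neighbour of degree at most $d$. That neighbour has degree at most $d-1$ in $H-M$, so (I2) gives $t(H-M)\ge4-d$, a contradiction. Hence $M$ has no isolated vertex, and it induces a path.

(b) By (4), $t(H-M)+\mu\le11$. Four vertices span at most four edges, so in $W$ we would have $\mu\ge12$. Thus $H=BC_k$ for some $k$.

The set $M$ meets both maximum independent sets $\{a_i\}$ and $\{b_i\}$, so it has at least two outer vertices. These split into *runs* of consecutive vertices of the outer cycle. Call $x\in M$ an *end* if it is outer and has an outer neighbour $y\notin M$. There are at least two ends.

For such $x$ and $y$, the set $M\setminus N(y)$ is a blocker of $H_y\cong Ch_{k-1}$. Otherwise we could add $y$ to a maximum independent set of $H_y$ and avoid $M$. By (a), $M-x$ induces a path. As there are at least two ends, *$M$ is connected, and no end is a cut vertex of $H[M]$.* Also, $y$ has degree at most 2 in $H-M$, so $t(H-M)\ge1$ and $\mu\le10$.

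- *$M$ has two inner vertices.* Its degree sum is 14, so it spans four edges and is a 4-cycle. Its two outer vertices are then adjacent and have adjacent inner neighbours. So they are $a_i,b_i$ for some $i$, and $M$ is standard.
- *$M$ has one inner vertex $c$.* The two outer neighbours of $c$ are three steps apart on the outer cycle, so $c$ has exactly one neighbour in each run. There are thus at most two runs, and one has at least two vertices. The neighbour of $c$ in this run is a cut vertex, so it is not an end. Hence it is the middle of a run of three, and $M$ is a standard star.
- *$M$ has no inner vertex.* Then $M$ is a standard path or a rotation of $\{a_1,b_1,a_2,b_2\}$. The latter set is not a blocker, since it misses the independent $k$-set $\{c_0,c_2,b_0,a_3,\dots,a_{k-1}\}$. ∎

## 6. The induction step

By additivity, it suffices to prove the following.

*Let $G$ be connected with $n$ vertices. Suppose that $t(G)\le0$, or that $t(G)\le1$ and $\delta\le2$. Then $G$ is a chain, a loop-chain, a bicycle or $W$.*

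Every $G_v$ is small, so (1) gives
$$\sigma(v)\le t(G)+6d(v)-7\qquad\text{for all }v. \tag{5}$$
A pivot has $\sigma\ge\delta^2$, so $\delta\in\{2,3,4\}$.

### 6.1. Minimum degree 2

If $G$ is a cycle, then $G=C_5=Ch_2$. Otherwise a pivot $v$ has $\sigma(v)\in\{5,6\}$, and $t(G_v)\le6-\sigma(v)$. Let $N(v)=\{p,q\}$ with $d(p)\le d(q)$. Put $A=N(p)-v$ and $B=N(q)-v$. These sets are independent, and $|A|+|B|=\sigma(v)-2$.

We have $\alpha(G_v)=\alpha(G)-1$, since otherwise $t(G_v)<0$. So $M=A\cup B$ is a blocker of $G_v$: a maximum independent set avoiding it could be extended by both $p$ and $q$. Hence $M\cap V(K)$ is a blocker of some component $K$ of $G_v$.

As $t(K)\le6-\sigma(v)$, Lemma 3(a) gives $|M\cap V(K)|\ge\sigma(v)-2$. Thus $A$ and $B$ are disjoint and lie in $K$. Since $G$ is connected, $G_v=K$, and $G$ is obtained from $K$ by a stitch on $M$.

If $\sigma(v)=6$, then $G$ is a loop-chain by Lemma 3(b).

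If $\sigma(v)=5$, then $A=\{x\}$ for some $x$. Since $\sigma(p)\le5$, the vertex $x$ has degree at most 2 in $K$. So $K$ is a chain or a loop-chain. By Lemma 3(a), $M$ induces a path, and since $B$ is independent, $B=N_K(x)$. Thus $G$ is the stitch of $K$ at a vertex of degree 2, and is a chain or a loop-chain.

### 6.2. Minimum degree 3

From now on $t(G)\le0$.

**Step 1.** *Two vertices of degree 3 have at most one common neighbour.*

Suppose $y$ and $y'$ have two. By (1), $t(G_y)\le2$, and $y'$ has degree at most 1 in $G_y$. By (I2), its component in $G_y$ is an edge $y'z$. Each of $y'$ and $z$ is adjacent to at least two of the three vertices of $N(y)$. This gives a triangle, a contradiction.

If $G$ were cubic, it would have no 4-cycle by Step 1, and Lemma 2 would give $t(G)\ge2$. So $G$ is not cubic.

**Step 2.** *Every vertex of degree 3 has $\sigma\le10$.*

Call a vertex $v$ of degree 3 *heavy* if $\sigma(v)\ge11$. Then $\sigma(v)=11$ and $t(G_v)=0$ by (1). By (I1), no vertex of degree 3 is at distance two from $v$.

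Since $\sigma(v)=11$, some neighbour $w$ of $v$ has degree 3. The other neighbours of $w$ are at distance two from $v$, so they have degree at least 4, and $w$ is heavy too. By symmetry, the other neighbours of $v$ have degree at least 4. So *the neighbours of a heavy vertex have degrees $3,4,4$.* In particular, no vertex of degree 3 has a neighbour of degree at least 5.

Suppose that such a pair $v,w$ exists. The two neighbours of $w$ other than $v$ have degree 3 in $G_v$. So $G_v$ has a component $F=BC_k$ with an outer vertex of degree 4 in $G$.

*First suppose that every outer vertex of $F$ receives an edge from $N(v)$.* There are only eight such edges. So $k=4$, each outer vertex receives exactly one, and $G_v=F$. The graph $G-N[c_0]-N[c_2]$ consists of the star on $N[v]$, the edges $b_0a_1$ and $b_2a_3$, and four edges joining these to $N(v)$. It has 8 vertices, 9 edges and independence number at most $\alpha(G)-2$. Since $G$ has 16 vertices and 31 edges, $t(G)\le0$ gives $\alpha(G)\le5$. The smaller graph therefore has $t\le9-48+39=0$. But $b_0$ has degree 2 in it, contradicting (I1).

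*So some outer vertex of $F$ has degree 3 in $G$.* We can choose one with an outer neighbour of degree at least 4. It is heavy, and by symmetry it is $a_0$. The vertex $c_{-1}$ has the two neighbours $b_0,c_0$ in $N(a_0)$, and has degree at least 3 in $G_{a_0}$. So $d(c_{-1})\ge5$, and therefore $d(b_0)\ge4$. The neighbour of $a_0$ of degree 3 must then be $b_{-1}$.

Because $d(c_{-1})\ge5$, the vertex $c_{-1}$ lies in $G_w$. Its degree there is at most 4 by (I1). So it is adjacent to a neighbour $x\ne v$ of $w$. As $x$ has degree 3 in $G_v$, it is an outer neighbour of $c_{-1}$, that is, $x=a_{-1}$ or $x=b_0$. Then $b_{-1}$ or $a_0$, respectively, is a vertex of degree 3 at distance two from the heavy vertex $w$. This contradiction proves Step 2.

Thus the neighbours of a vertex of degree 3 have degrees $3,3,3$ or $3,3,4$. Call the vertex *mixed* in the second case. Mixed vertices exist because $G$ is connected and not cubic, and they are pivots. For a mixed $v$, (1) and (P) give $t(G_v)\le1$ and $\delta(G_v)\le2$. So one component $K(v)$ of $G_v$ is a chain or a loop-chain, and all others have $t=0$.

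**Step 3.** *$K(v)$ is a chain for some mixed $v$.*

Suppose that $K(v)$ is a loop-chain for every mixed $v$. Take a mixed $v$, and let $p,q$ be its neighbours of degree 3. They have further neighbours $p',q'$ of degree 3, which are distinct by Step 1. Both have degree 2 in $G_v$, so they are adjacent by (L).

Thus $v$ lies on a pentagon $z_0z_1z_2z_3z_4$ of vertices of degree 3. Let $r_i$ be the third neighbour of $z_i$, with indices modulo 5. The $r_i$ lie off the pentagon and are distinct, by triangle-freeness and Step 1.

If $z_i$ is mixed, then by (L) the only vertices of degree 2 in $G_{z_i}$ are $z_{i+2}$ and $z_{i+3}$. So $r_{i-1}$ and $r_{i+1}$ have degree 4 in $G$, and $z_{i-1}$ and $z_{i+1}$ are mixed. Hence every $z_i$ is mixed, and every set $S_i=N(r_i)-z_i$ has three elements.

Applying (L) in $G_{z_i}$ gives $S_{i+2}\setminus\{r_i\}=S_{i+3}\setminus\{r_i\}$. As $|S_{i+2}|=|S_{i+3}|$, it follows that $S_{i+2}=S_{i+3}$. So all five sets coincide, and their three elements have degree at least 5. Then $\sigma(r_0)\ge18$, contradicting (5).

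**Step 4.** *$G$ is a bicycle.*

Choose a mixed $v$ with $K(v)=Ch_m$. Seven edges join $N(v)$ to $G_v$, and the vertices of degree 2 in the chain receive at least four of them. Any other component $F$ would receive at most three. By Lemma 3(a), their ends would not form a blocker of $F$, and (2) would give $t(G)\ge\partial F>0$. So $G_v=Ch_m$.

Equality holds in (1), so $\alpha(G)=m+1$. Since $G$ has a vertex of degree 4, we have $\alpha(G)\ge4$ and $m\ge3$.

The vertices $a_2$ and $c_1$ have degree 3 in the chain and have two common neighbours. By Step 1, one of them receives an edge. The same holds for $b_{m-1}$ and $c_{m-1}$. Using the automorphisms of the chain, we may assume that six of the seven edges are received by
$$a_1,\ b_1,\ c_1,\ a_m,\ b_m,\ c_{m-1}.$$
Counting these six edges, every $a_i$ and $b_i$ has degree 3, and every $c_i$ has degree 4.

Let $z$ receive the seventh edge. If $z=c_i$, then $\sigma(a_i)=11$, contrary to Step 2. So $z$ lies on the path $a_1b_1\cdots a_mb_m$. By Step 2 again, no neighbour of $z$ on this path is adjacent to any $c_i$. Only $b_1$ and $a_m$ have no neighbour among the $c_i$, and they have no common neighbour. So $z$ is $a_1$ or $b_m$, and by reflection we may take $z=b_m$.

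The edges to $N(v)$ are now forced.

- The vertex $b_m$ is adjacent to two vertices of $N(v)$. Its neighbours $a_m$ and $c_{m-1}$ must both be adjacent to the third, say $q$.
- Step 2 applied to $a_m$ gives $d(q)=3$. So $N(q)=\{v,a_m,c_{m-1}\}$.
- Step 2 applied to $a_1$ shows that its neighbour $p\in N(v)$ has degree 3. So $N(p)=\{v,a_1,b_m\}$.
- The remaining neighbour $r$ of $v$ has $N(r)=\{v,b_m,b_1,c_1\}$.

Renaming $v,p,r,q,b_m$ as $a_0,b_0,c_0,b_m,c_m$ exhibits $G$ as $BC_{m+1}$.

### 6.3. Minimum degree 4 forces regularity

Now call a vertex $v$ of degree 4 *heavy* if it has a neighbour of larger degree. By (1), its neighbours then have degrees $4,4,4,5$, and $t(G_v)=0$.

Suppose $G$ is not regular. Then there is a heavy vertex $v$. Let $w$ be its neighbour of degree 5. By (5), $\sigma(w)\le23$, so $w$ has another neighbour $u$ of degree 4, which is also heavy.

By (I1), $v$ lies on a 4-cycle $vpxq$ in $G_u$. This cycle avoids $w$, so $p$ and $q$ have degree 4. Since $x$ has degree at least 3 in $G_v$, we have $d(x)\ge5$, and so $p$ is heavy. But $q$ has degree at most 2 in $G_p$, contradicting (I1).

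### 6.4. The 4-regular case

By (1), $t(G_v)\le1$ for every $v$, so $\delta(G_v)\ge2$ by (I2). Hence no two vertices have three common neighbours.

By Lemma 2, $G$ contains a 4-cycle. Let $v$ be any vertex on a 4-cycle. Then $\delta(G_v)=2$, so Theorem 1(b) applies to $G_v$. Each component $F$ of $G_v$ receives $4n(F)-2e(F)$ of the twelve edges from $N(v)$. This number is $2m+6$ for $Ch_m$, and at least 8 for a bicycle or a loop-chain. For $W$ it is 0, which is impossible as $G$ is connected. So $G_v$ is connected, and is either $Ch_3$ or a loop-chain.

Suppose that $G_v$ is a loop-chain for every $v$ on a 4-cycle, and take one such loop-chain. It has no vertex of degree 5, so its first stitch avoids the inner cycle. We may therefore assume that this stitch is on $\{b_{-1},a_0,b_0,a_1\}$. It adds a vertex $g$ adjacent to $b_{-1}$ and $b_0$. The vertices $g$ and $c_{-1}$ are non-adjacent, and each has two common neighbours with $a_0$. So $a_0$ lies on a 4-cycle, and $G_{a_0}$ has two non-adjacent vertices of degree 2. This contradicts (L).

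Hence $G_v=Ch_3$ for some $v$. Label its vertices $x_i,y_i$ as in (3). Each $x_i$ has one neighbour in $N(v)$, and each $y_i$ has two. The adjacent vertices $y_i$ and $y_{i+2}$ have complementary pairs of neighbours in $N(v)$. So each vertex of $N(v)$ is adjacent to exactly two of the $y_i$, and hence to exactly one of the $x_i$.

Let $w_i\in N(v)$ be the neighbour of $x_i$. It is not adjacent to $y_i$. So it is adjacent to $y_{i+2}$, and to $y_{i+\varepsilon_i}$ for some $\varepsilon_i=\pm1$.

If the signs are not all equal, then $\varepsilon_i=-1$ and $\varepsilon_{i+1}=1$ for some $i$. Then $w_i$ and $w_{i+1}$ have the three common neighbours $v,y_{i+2},y_{i+3}$, which is impossible. After reversing the indices if necessary, every $\varepsilon_i$ equals 1. The edges of $G$ are then those in (3), with $v$ as $0$, so $G\cong W$.

This completes the proof of Theorem 1. ∎
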